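# Irrational polygons with quasi-polynomial Ehrhart functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofaro-Gardiner, Li and Stanley determined which right triangles with legs on the axes and irrational hypotenuse slope have a quasi-polynomial Ehrhart function. We give a finite necessary and sufficient criterion for all polygons with algebraic vertices, convex or not. It also covers all real polygons in which every edge line has rational slope or contains a rational point. Some such hypothesis is needed: we construct continuum many triangles with Ehrhart function $9t^2+1$, and squares with Ehrhart function $8t^2+1$, that violate the criterion. The triangles answer a question of Le.

## 1. Introduction

### 1.1 Previous results

For a bounded set $X\subset\mathbb R^2$, let $L_X(t)=\#(tX\cap\mathbb Z^2)$ for $t=1,2,\dots$. A *polygon* is the closed region bounded by a simple closed polygonal curve. If its vertices are rational with common denominator $D$, then by Ehrhart's theorem [BR] its counting function is a quasi-polynomial of period dividing $D$.

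Cristofaro-Gardiner, Li and Stanley [CLS] studied the triangle with vertices $(0,0),(s,0),(0,s')$, where $s/s'$ is irrational. Their main theorem says the following.

* The Ehrhart function is a quasi-polynomial exactly when the triangle is an integer dilate of one with $1/s+1/s'$ and $s+s'$ integral. Equivalently, $s+s'$ and $s/s'+s'/s$ are integers.
* When the pair $(1/s+1/s',\,s+s')$ is integral, the function is a polynomial exactly when this pair is $(3,3)$ or $(2,4)$ or has first entry $1$.

They also proved that if this pair is rational and the criterion fails, then the function is not P-recursive. That is, it satisfies no linear recurrence with polynomial coefficients.

Le [L] constructed further irrational polygons with polynomial Ehrhart function by cutting and pasting. He asked whether such a triangle can have three irrational slopes, and suspected that it cannot [L, Question 2]. Other examples arise as limits of rational triangles [CK, F]. To my knowledge, no necessary and sufficient condition was known beyond the family in [CLS].

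### 1.2 Three conditions

Let $G$ be the group of maps $g(x)=Ax+b$ with $A\in GL_2(\mathbb Q)$ and $b\in\mathbb Q^2$, and let $\Gamma=SL_2(\mathbb Z)\ltimes\mathbb Z^2$. The determinant and trace of $g$ are those of $A$, and $\operatorname{sgn}g$ is the sign of $\det g$. Put
$$\tilde g(t,x)=(t,Ax+tb),\qquad \Lambda_g=\tilde g^{-1}\mathbb Z^3 .$$
Let $\psi(x)=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $\psi=0$ on $\mathbb Z$.

For $v\in\mathbb R^2$, let $V(v)=\mathbb Q+\mathbb Qv_1+\mathbb Qv_2$. The *rank* of $v$ is $\dim_{\mathbb Q}V(v)-1$. A line is *wild* if it has irrational slope and no rational point. Equivalently, it is $y=\alpha x+\beta$ with $1,\alpha,\beta$ linearly independent over $\mathbb Q$. A segment is wild if its line is.

A *flag* is a pair $(v,\ell)$ of a point and a line through it. It is *rigid* if $v$ has rank 2, or if $v$ has rank 1 and $\ell$ has irrational slope. Rigid flags have trivial stabilizer in $G$ (see §2).

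Orient the boundary of a polygon $P$ counterclockwise. An edge $[v,v']$ on a line $\ell$ gives the flag $(v',\ell)$ with sign $+1$ and the flag $(v,\ell)$ with sign $-1$. List all these flags as $F_i=(v_i,\ell_i)$, with signs $\varepsilon_i$.

**(A)** For every rigid flag $F$,
$$\sum_{i:\ F_i=g_iF,\ g_i\in G}\varepsilon_i\operatorname{sgn}(g_i)\,\mathbf 1_{\Lambda_{g_i}}=0 .$$

For example, (A) holds if elements of $\Gamma$ pair off the rigid flags of $P$ with opposite signs.

The other two conditions concern only edges of rational slope, including vertical ones. A *weighted number* $(a,W)$ consists of an irrational number $a$ and a function $W(t,n)$ on $\mathbb Z^2$, extended by zero to $\mathbb Z\times\mathbb Q$. A finite family $(a_j,W_j)$ is *balanced* if, for every irrational $a$ and all $(t,x)\in\mathbb Z\times\mathbb Q$,
$$\sum_{j:\ a_j=r_ja+s_j,\ r_j,s_j\in\mathbb Q}\operatorname{sgn}(r_j)\,W_j(t,r_jx+s_jt)=0. \tag{1}$$

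For each edge of rational slope, choose $SL_2(\mathbb Z)$ coordinates in which it runs from $(h,a_-)$ up to $(h,a_+)$. Form two families $\mathcal B$ and $\mathcal C$ as follows.

* If $h$ is irrational, put $(h,\ a_+-a_-)$ in $\mathcal B$; this weight is constant. For each endpoint with $a_\pm=b_\pm h+c_\pm$ and $b_\pm,c_\pm\in\mathbb Q$, put $(h,\ \mp\psi(b_\pm n+c_\pm t))$ in $\mathcal C$.
* If $h$ is rational, put $(a_\pm,\ \pm\frac12\mathbf 1_{th\in\mathbb Z})$ in $\mathcal C$ for each irrational $a_\pm$.

**(B)** $\mathcal B$ is balanced.

**(C)** $\mathcal C$ is balanced.

All three conditions are finite. It suffices to test one $F$ or $a$ in each class that occurs, and the functions involved are periodic.

### 1.3 New results

**Theorem 1.** *Let $P$ be a polygon with real vertices. If (A), (B) and (C) hold, then $L_P$ is a quasi-polynomial.*

*Suppose that every wild edge of $P$, if there is any, has algebraic endpoints. Then the following are equivalent.*

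1. *(A), (B) and (C) hold.*
2. *$L_P$ is a quasi-polynomial.*
3. *$L_P$ is P-recursive.*
4. *The unit circle is not a natural boundary of $\sum_t L_P(t)z^t$.*

When there is only one irrational edge, no arithmetic hypothesis is needed.

**Theorem 2.** *Let $P$ be a convex polygon with one edge $[v,v']$ on a line $\ell$ of irrational slope, and all other edges on rational lines. Then each of statements 2–4 is equivalent to the existence of $g\in\Gamma$ with*
$$g\ell=\ell,\qquad gv=v',\qquad \operatorname{tr}g<0 .$$
*In that case the period divides the common denominator $D$ of the rational vertices and the fixed point of $g$. Hence $L_P$ is a polynomial if and only if it agrees with a quadratic polynomial for $1\le t\le 3D$.*

*Explicitly, take the triangle with vertices $o$, $o+s(1,0)$, $o+s'(q,n)$. Here $o\in\mathbb Q^2$, $(q,n)$ is a primitive integer vector with $n\ge1$, and $s,s'>0$ have irrational ratio. Put $\tau=s/s'+s'/s$. Its Ehrhart function is a quasi-polynomial if and only if*
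$$A=\begin{pmatrix}-q&(q^2-\tau q+1)/n\\-n&q-\tau\end{pmatrix}\quad\text{and}\quad (I-A)o+(s+s')\binom qn$$
*have integer entries.*

The case $o=0$, $(q,n)=(0,1)$ is the quasi-polynomiality criterion of [CLS]. Even there, Theorem 2 removes the rationality hypothesis from their result on P-recursiveness.

**Theorem 3.** *There are continuum many triangles with $L_P(t)=9t^2+1$, and continuum many squares centered at the origin with $L_P(t)=8t^2+1$, for all $t\ge1$, such that every edge is wild and (A) fails.*

So the hypothesis in Theorem 1 cannot be dropped, and Le's triangles exist. We do not classify the polygons that have a wild edge with a transcendental endpoint.

Condition (A) is in the spirit of the scissors-congruence approach of Haase and McAllister [HM]. Borda [B] combined Poisson summation with Schmidt's theorem to estimate lattice point errors; we use these tools to compute exact Fourier coefficients. The construction for Theorem 3 is modeled on mutations of almost toric diagrams; see [M] for limits of such mutations.

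## 2. Preliminaries

Write $f\equiv f'$ if $f-f'$ is a quasi-polynomial on $t\ge1$. Let $\mathrm e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Sums are oriented: $\sum_{a<n\le b}=-\sum_{b<n\le a}$ when $b<a$.

Two points lie in the same $G$-orbit exactly when they have the same space $V(v)$. A point of rank 2 has trivial stabilizer. A point of rank 1 lies on a unique rational line and is equivalent to some $(a,0)$. The stabilizer of $(a,0)$ consists of the maps $(x,y)\mapsto(x+by,dy)$, which act on directions $(\mu,1)$ by
$$\mu\mapsto(\mu+b)/d. \tag{2}$$
Thus rigid flags have trivial stabilizer.

Wild lines also have trivial stabilizer. If $g$ preserves the wild line $y=\alpha x+\beta$, then $(\beta,\alpha,-1)$ is an eigenvector of $\tilde g^{\mathsf T}$, with an eigenvalue $\kappa$ of degree at most 2. The three-dimensional space $\mathbb Q+\mathbb Q\alpha+\mathbb Q\beta$ is a vector space over $\mathbb Q(\kappa)$, so $\kappa$ is rational. Independence of the coordinates then makes $\tilde g$ scalar, so $g$ is the identity.

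**Lemma 4.** *Let $(a_j,W_j)$ be a finite family of weighted numbers. Suppose that on each coset of some $N\mathbb Z^2$, every $W_j$ is a rational polynomial of degree at most 1. Put*
$$\Sigma(t)=\sum_j\sum_{0<n\le a_jt}W_j(t,n).$$
*If the family is balanced, then $\Sigma\equiv0$. If $\Sigma$ is eventually a quasi-polynomial, then the family is balanced.*

*Proof.* Choose one representative $a$ from each class of the $a_j$ under rational affine maps, and let $W_a$ be the left side of (1). The substitution $n=r_jx+s_jt$ moves the lower limit of summation to a rational multiple of $t$. Hence
$$\Sigma(t)\equiv\sum_a\sum_{0<x\le at}W_a(t,x),$$
which proves the first claim.

For the second, replace each $a$ by an integer multiple so that $W_a$ is supported on $\mathbb Z^2$. Enlarge $N$ to serve for all $W_a$, and fix $t$ modulo $N$.

For integers $X\equiv x_0\pmod N$, the sum $\sum_{0<x\le X}W_a(t,x)$ is a polynomial $Q_{a,x_0}(t,X)$ of degree at most 2. Substituting $X=at-\{at\}$ gives $\sum_{i=0}^2t^if_{a,i}(at)$, where each $f_{a,i}$ is $N$-periodic and polynomial between consecutive integers. The jump of $z\mapsto\sum_it^if_{a,i}(z)$ at $x_0$ is
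$$Q_{a,x_0}(t,at)-Q_{a,x_0-1}(t,at-1)=W_{a,x_0}(t,at),$$
where $W_{a,x_0}$ is the polynomial representing $W_a$ on this coset.

If $\Sigma$ is eventually a quasi-polynomial, we may take $N$ divisible by its period. Then $\sum_af_{a,2}(at)$ converges as $t\to\infty$ in the fixed class. For $a\ne a'$, the pairs $(at,a't)$ are equidistributed modulo $N$. So the variances of the $f_{a,2}$ sum to zero, and each $f_{a,2}$ is constant off $\mathbb Z$. Repeat this argument for $i=1$ and then $i=0$.

All jumps $W_{a,x_0}(t,at)$ therefore vanish identically in $t$. Since $a$ is irrational and $W_{a,x_0}$ is rational of degree at most 1, we get $W_{a,x_0}=0$. ∎

## 3. Reduction to dimension one

**Proposition 5.** *Let $P$ be any polygon satisfying (A). If (B) and (C) hold, then $L_P\equiv0$. If $L_P$ is eventually a quasi-polynomial, then (B) and (C) hold.*

*Proof.* **Counting with cycles.** A *chain* is a finite sum of oriented segments, taken up to subdivision. It is *rational* if it can be written with rational endpoints, and it is a *cycle* if its boundary is zero.

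For a cycle $Z$, let $\omega_Z$ be its winding number. On a segment, define $\omega_Z$ as the average of the values on the two sides. At the finitely many endpoints and crossings, define it arbitrarily. For an integer combination $\phi$ of functions $\mathbf 1_{\Lambda_g}$, put
$$\mathcal N(Z,\phi)(t)=\sum_{x\in\mathbb Q^2}\phi(t,x)\,\omega_Z(x/t).$$
We omit $\phi$ when it is $\mathbf 1_{\mathbb Z^3}$. Up to periodic functions, $\mathcal N$ is well defined and bilinear, and
$$\mathcal N(gZ)=\operatorname{sgn}(g)\,\mathcal N(Z,\mathbf 1_{\Lambda_g}).$$
By Ehrhart's theorem, $\mathcal N(Z,\phi)\equiv0$ for rational $Z$. A line that is not rational has at most one rational point, so
$$L_P=\mathcal N(\partial P)+\tfrac12\sum_{e\text{ on a rational line}}L_e+\text{periodic}. \tag{3}$$

**Closing up the edges.** Choose a path $\pi_v$ from $0$ to each point $v$ as follows.

* For rank 0, take the segment $[0,v]$.
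* For rank 1, go to a rational point of the rational line through $v$, and then along that line.
* For rank 2, choose a representative $v=(x,y)$ of each orbit and take the path $0\to(x,0)\to v$. Set $\pi_{gv}=[0,g0]+g\pi_v$.

All segments used have rational slope, and $\pi_{gv}-g\pi_v$ is always a rational chain. Put
$$\Phi(v,v';\phi)=\mathcal N(\pi_v+[v,v']-\pi_{v'},\phi).$$
Then $\Phi$ is additive along a line, and $\mathcal N(\partial P)\equiv\sum_{\text{edges}}\Phi(v,v')$. Moreover,
$$\Phi(gv,gv')\equiv\operatorname{sgn}(g)\,\Phi(v,v';\mathbf 1_{\Lambda_g}). \tag{4}$$

Next assign to each flag $F=(v,\ell)$ a point $p(F)\in\ell$, equivariantly under $G$.

* If $\ell$ has irrational slope, let $p(F)$ depend only on $\ell$. Take the rational point of $\ell$ if there is one. For wild lines, choose a point on one line in each orbit and transport it.
* If $\ell$ has rational slope and $v$ has rank 2, choose an orbit representative $F=((a,y_0),\{x=a\})$ and put $p(F)=(a,0)$.
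* Otherwise put $p(F)=v$.

Note that $p(F)=v$ for every non-rigid flag. For a rigid flag $F$, (4) and (A) give
$$\sum_{F_i\in GF}\varepsilon_i\,\Phi(p(F_i),v_i)\equiv0. \tag{5}$$
We may therefore replace the endpoints of every edge by the points $p_-,p_+$ of its two flags. An edge of irrational slope then contributes zero, since $p_-=p_+$. An edge on a rational line gives a rational cycle.

In its own coordinates, each remaining edge has $p_\pm=(h,b_\pm h+c_\pm)$ with $h$ irrational and $b_\pm,c_\pm$ rational. Put $y_\pm=b_\pm n+c_\pm t$ and $\lambda(t,n)=y_+-y_-$. Counting by columns gives
$$\Phi(p_-,p_+)\equiv\sum_{0<n\le ht}\bigl(\lambda(t,n)-\psi(y_+)+\psi(y_-)\bigr).$$
For an edge on a rational line, $L_e\equiv\sum_{a_-t<n\le a_+t}\mathbf 1_{th\in\mathbb Z}$. So by (3), $L_P\equiv\Sigma$ for a family as in Lemma 4. It remains to show that this family is balanced exactly when (B) and (C) hold.

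**Comparison with $\mathcal B$ and $\mathcal C$.** On each coset of a suitable lattice, the sum (1) for this family is a rational linear form plus a constant. So its linear and periodic parts must be balanced separately. A rational linear form vanishes if and only if it vanishes at $(1,a)$ for an irrational $a$. Hence the family of the $(h,\lambda)$ is balanced if and only if the family of the constants $(h,\lambda(1,h))$ is.

This constant family and the periodic part differ from $\mathcal B$ and $\mathcal C$ only through endpoints of rank 2. Consider one orbit of such flags $F_i=g_iF$, where $F=((a,y_0),\{x=a\})$. In the coordinates of the relevant edge,
$$g_i(x,y)=(X,\ d_iy+b_iX+c_i),\qquad X=r_ix+s_i .$$
With $h_i=r_ia+s_i$, the two differences are, up to sign, the families
$$(h_i,\ \varepsilon_id_iy_0)\qquad\text{and}\qquad(h_i,\ \varepsilon_i\psi(b_in+c_it)).$$

Fix $(t,x)$ and put $n_i=r_ix+s_it$. Sum (A) over the points $(t,x,y)$ with $0\le y\le Y$, giving weight $\frac12$ to the two ends. For all $Y>0$ we obtain
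$$\sum_{i:\,n_i\in\mathbb Z}\varepsilon_i\operatorname{sgn}(r_i)\bigl(d_iY-\psi(d_iY+b_in_i+c_it)+\psi(b_in_i+c_it)\bigr)=0 .$$
Dividing by $Y$ and letting $Y\to\infty$ shows that the first family is balanced. Averaging over $Y$ then shows that the second is. ∎

## 4. Fourier coefficients

Let $Z$ be a cycle, given as a sum of segments, whose wild segments have algebraic endpoints. Its signed flags and condition (A) are defined as for a polygon. After a change of coordinates in $SL_2(\mathbb Z)$, we may assume that no segment is vertical and that every irrational endpoint has irrational first coordinate.

### 4.1 Means

Fix a smooth function $\chi$ supported in $[1,2]$ with integral 1. When the limit exists, put
$$M_\theta f=\lim_{T\to\infty}\frac1T\sum_t\chi(t/T)f(t)\,\mathrm e(-\theta t).$$
By Poisson summation, for every $J$,
$$\frac1T\sum_t\chi(t/T)\,\mathrm e(\delta t)\ll_J(1+T\|\delta\|)^{-J}. \tag{6}$$
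The same bound holds with $x^i\chi(x)$ in place of $\chi$. So $M_\theta f=0$ if $\theta$ is irrational and $f$ is eventually a quasi-polynomial.

Let $B$ be a bounded function on a torus that is continuous on each cell of a finite polyhedral partition. By Weyl's theorem, $M_\theta(B(tu))$ exists and equals the corresponding integral over the closure of $\mathbb Z(u,\theta)$. If $1$ and the coordinates of $u$ are independent over $\mathbb Q$, this mean is $\hat B(\xi)$ when $\langle\xi,u\rangle-\theta\in\mathbb Z$, and is $0$ when there is no such $\xi$.

Call a function *elementary* if it is a finite sum of terms $c(t)b(\gamma t)$, where $c$ is periodic, $\gamma$ is real, and $b$ is 1-periodic of bounded variation. For elementary $f$ and irrational $\theta$, we have $M_\theta f=0$ unless $\theta$ lies in one of the spaces $\mathbb Q+\mathbb Q\gamma$. Since $\hat b(m)=O(1/|m|)$, for each fixed irrational $a$ we also have
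$$M_{r+\eta a}f=O(1/|\eta|)\qquad(r,\eta\in\mathbb Q,\ \eta\neq0). \tag{7}$$

### 4.2 Edge sums

For a segment $e=[v,v']$ on $y=\alpha x+\beta$, put
$$E_e(t)=\sum_{tv_1<n\le tv_1'}\psi(\alpha n+\beta t).$$
Counting by columns shows that, up to a periodic function, $\mathcal N(Z)$ is the sum over $e$ of $E_e(t)-\sum_n(\alpha n+\beta t)$. By Euler–Maclaurin summation, this last sum over $n$ equals the corresponding integral plus
$$\Bigl[-(\{x\}-\tfrac12)(\alpha x+\beta t)+\tfrac\alpha2(\{x\}-\tfrac12)^2\Bigr]_{x=tv_1}^{x=tv_1'} .$$
The first term depends only on the endpoint, so it cancels around the cycle. Thus
$$\mathcal N(Z)=\operatorname{area}(Z)\,t^2+\sum_eE_e+\text{elementary}. \tag{8}$$

If $\alpha$ is irrational, then $E_e=o(t)$ by equidistribution, as in Poonen's lemma in [CLS]. If $\alpha$ is rational with denominator $d$, then
$$E_e(t)=\frac{v_1'-v_1}{d}\,t\,\psi(d\beta t)+B_\alpha(tv')-B_\alpha(tv), \tag{9}$$
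where $B_\alpha$ is the $\mathbb Z^2$-periodic function
$$B_\alpha(X,Y)=\sum_{X-d<n\le X}\Bigl(\frac12-\frac{X-n}d\Bigr)\psi\bigl(Y+\alpha(n-X)\bigr).$$
Indeed, along the line $Y=\alpha X+\beta t$, this function jumps by $\psi(\alpha n+\beta t)$ at $X=n$ and has slope $-\psi(d\beta t)/d$ elsewhere. Since $\hat\psi(k)=-1/(2\pi ik)$, unfolding the sum gives
$$\hat B_\alpha(m,k)=\frac1{4\pi^2k(m+k\alpha)},$$
with value $0$ when the denominator vanishes. If $v$ has rank at most 1, then $B_\alpha(tv)$ is elementary.

For a rigid flag $F=(v,\ell)$ of slope $\alpha$ and an irrational $\theta$, define
$$S_F(\theta)=\sum_{\substack{\xi=(m,k)\in\mathbb Z^2\\ \langle\xi,v\rangle-\theta\in\mathbb Z}}\frac1{k(m+k\alpha)},$$
omitting terms with zero denominator. Put $S_F=0$ when $v$ is rational.

For irrational $v$, the vectors $\xi$ with $\langle\xi,v\rangle\in\mathbb Z$ form a cyclic group $\mathbb Z\xi_v$. If $F$ is rigid and $\xi_v\ne0$, then $v_1$ and $\alpha$ are irrational, so both $k$ and $m+k\alpha$ are nonzero at $\xi_v$. The series therefore converges absolutely.

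Choose $q\ge1$ so that $qp\in\mathbb Z^2$ for every rational point $p$ on the line of a segment of irrational slope. Put $\Delta f(t)=f(t+q)-f(t)$.

**Lemma 6.** *Let $e=[v,v']$ be a segment of $Z$ on a line $\ell$ of irrational slope. Let $\theta$ be irrational, and algebraic if $e$ is wild. Then*
$$M_\theta(\Delta E_e)=\frac{\mathrm e(q\theta)-1}{4\pi^2}\bigl(S_{(v',\ell)}(\theta)-S_{(v,\ell)}(\theta)\bigr).$$

*Proof when $\ell$ has a rational point $p$.* Shifting $n$ by $qp_1$ gives $\Delta E_e(t)=D_{v'}(tv')-D_v(tv)$, where
$$D_v(X,Y)=\sum_{X<n\le X+q(v_1-p_1)}\psi\bigl(Y+\alpha(n-X)\bigr).$$
If $v$ is rational, then $v=p$ and $D_v=0$. Otherwise $v_1$ is irrational. Replacing $\psi(x)$ by $\mathrm e(kx)$ turns $D_v$ into $\mathrm e(kY)$ times a periodic function of $X$, whose $m$-th Fourier coefficient is
$$\int_0^{q(v_1-p_1)}\mathrm e((m+k\alpha)u)\,du=\frac{\mathrm e(q\langle\xi,v\rangle)-1}{2\pi i(m+k\alpha)} .$$
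This computes the mean for each frequency $k$. The Fourier series of $\psi$ converges boundedly at every point. Since the mean is an integral over a compact group, dominated convergence lets us sum over $k$. ∎

For wild segments we use Schmidt's Subspace Theorem [S]. It states that if $f_1,\dots,f_n$ are independent linear forms in $n$ variables with real algebraic coefficients, and $\epsilon>0$, then the nonzero integer solutions of $|f_1(x)\cdots f_n(x)|<|x|^{-\epsilon}$ lie in finitely many proper rational subspaces.

Adding a homogenizing variable as an extra form gives the affine version. On a lattice coset of dimension $j$, for $j$ algebraic affine functions with independent linear parts, the solutions lie in finitely many proper rational affine subspaces.

**Lemma 7.** *Let $v$ be an algebraic point on a wild line $y=\alpha x+\beta$ with $\alpha$ algebraic. Let $\theta$ be a real algebraic number and $\epsilon>0$. For all nonzero $\xi=(m,k)\in\mathbb Z^2$ with $\langle\xi,v\rangle-\theta\notin\mathbb Z$,*
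$$(1+|k|)\,|m+k\alpha|\,\|\langle\xi,v\rangle-\theta\|\gg|\xi|^{-\epsilon}.$$

*Proof.* Put $f_1=k$, $f_2=m+k\alpha$ and $f_3=\langle\xi,v\rangle-\theta-n$. If the lemma fails, infinitely many integer triples $(m,k,n)$ satisfy $|f_3|\le\frac12$ and $0<(1+|f_1|)|f_2f_3|<|\xi|^{-\epsilon}$. By the Subspace Theorem, infinitely many of them lie in one rational affine plane.

The common kernel of the linear parts of $f_2,f_3$ is spanned by $(-\alpha,1,\beta)$. By wildness this vector is parallel to no rational plane. So the theorem applies to $f_2f_3$ on our plane, and infinitely many solutions lie on one line. On that line $f_2$ and $f_3$ run through arithmetic progressions, so their nonzero values are bounded away from zero. This is a contradiction. ∎

*Proof of Lemma 6 for wild $e$.* By Liouville's inequality there is a constant $C$ such that $\|tv_1\|$, $\|tv_1'\|$ and $\|\alpha n+\beta t\|$ are all $\gg T^{-C}$ for $1\le t\le3T$ and $n=O(T)$. Put $K=T^{C+2}$.

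Truncating the Fourier series of $\psi(x)$ at $|k|\le K$ costs $O(1/(K\|x\|))$. Now apply Poisson summation in $n$ and truncate at $|m|\le K^2$. By partial summation, this costs $O(T^C/K^2)$ for each $k$. Hence, uniformly for $t\le3T$,
$$E_e(t)=\frac1{4\pi^2}\sum_{0<|k|\le K}\ \sum_{|m|\le K^2}\frac{\mathrm e(t\langle\xi,v'\rangle)-\mathrm e(t\langle\xi,v\rangle)}{k(m+k\alpha)}+o(1).$$

We treat the terms involving $v$; those involving $v'$ are handled in the same way. The operator $\Delta$ multiplies each term by the bounded factor $\mathrm e(q\langle\xi,v\rangle)-1$. Terms with $\langle\xi,v\rangle-\theta\in\mathbb Z$ give the claimed mean. Terms with $\|\langle\xi,v\rangle-\theta\|\ge T^{-1/2}$ are negligible by (6), since the coefficients have total size $T^{O(1)}$.

Let $X_T$ be the set of remaining $\xi$, for which $0<\|\langle\xi,v\rangle-\theta\|<T^{-1/2}$. It suffices to prove
$$\sum_{\xi\in X_T}\frac1{|k|\,|m+k\alpha|}\longrightarrow0. \tag{10}$$

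Choose $\epsilon$ so that the lower bound of Lemma 7, both for $\theta$ and for $0$, is $\gg T^{-1/8}$ when $|\xi|\ll K^2$. Split $X_T$ into $O(\log^2T)$ dyadic boxes $|k|\asymp U$, $|m+k\alpha|\asymp V$. By Lemma 7, a nonempty box has $UV\gg T^{3/8}$. Cover it by $O(UVT^{-1/4})$ smaller boxes with sides $1\le U'\le U$ and $V'\le V$, where $U'V'=T^{1/4}$.

For the difference of two elements of $X_T$ in one small box, the product in Lemma 7 with $\theta=0$ is at most $4T^{-1/4}$. For large $T$, this difference must therefore lie in $\mathbb Z\xi_v$. So each small box contains $O(1+\min(U',V'))=O(T^{1/8})$ elements of $X_T$. The sum in (10) is thus $O(T^{-1/8}\log^2T)$. ∎

## 5. Necessity of (A) and proof of Theorem 1

**Proposition 8.** *Let $Z$ be as in §4. Suppose that $\mathcal N(Z)+f$ is eventually a quasi-polynomial for some elementary $f$. Then (A) holds at every rigid flag whose point is algebraic. If $Z$ has no wild segment, then (A) holds at every rigid flag.*

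*Proof.* **The unbounded terms in (9).** Let $tH(t)$ be the sum of the first terms in (9) over the segments with rational $\alpha$ and irrational $\beta$. By (8), $H$ is a periodic function plus $o(1)$, so $M_\theta H=0$ for irrational $\theta$. The same holds for rational $\theta$, since each $\psi(d\beta t)$ occurring in $H$ has only irrational frequencies.

Let $u$ be the vector of these numbers $d\beta$. Viewed on the closure of $\mathbb Zu$ in the torus, $H$ has no nonzero Fourier coefficient, so it vanishes almost everywhere. It is continuous at $tu$ for $t\ge1$. Hence $H(t)=0$ for all $t\ge1$.

Now apply $M_\theta\Delta$ to (8), using (9) and Lemma 6, and divide by $\mathrm e(q\theta)-1$. For a fixed elementary function $f_1$, we obtain
$$\sum_{F_i\text{ rigid}}\varepsilon_iS_{F_i}(\theta)=M_\theta f_1. \tag{11}$$
This holds for all algebraic irrational $\theta$, and for all irrational $\theta$ if no segment is wild. So for a flag $F=(v,\ell)$ as in the statement, it holds for all irrational $\theta\in V(v)$.

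**Change of variables.** Let $I$ index the rigid flags with $v_i\in Gv$; we may assume $I\neq\emptyset$. For $i\in I$, choose $g_i\in G$ with $g_iv=v_i$, and with $g_iF=F_i$ whenever possible.

We are free to move $F$ within its orbit. In rank 1, take $v=(a,0)$. In either rank we may then assume that $\ell$, $g_i^{-1}\ell_i$, and the preimage of a vertical line under $g_i$ have directions $(\mu,1)$, $(\mu_i,1)$ and $(\nu_i,1)$. In rank 1 this is automatic, because the rational line through $v_i$ is not vertical. Each $\nu_i$ is rational, and $F_i\in GF$ exactly when $\mu_i=\mu$.

The dual lattice of $\Lambda_{g_i}$ is $\Lambda_i^*=\tilde g_i^{\mathsf T}\mathbb Z^3$. Substituting $(r,\eta)=\tilde g_i^{\mathsf T}(n,\xi)$ gives, for $\eta_1\neq0$,
$$S_{F_i}(\theta)=\det g_i\sum_{\substack{(r,\eta)\in\Lambda_i^*\\ r+\langle\eta,v\rangle=\theta}}\frac1{\eta_1}\Bigl(\frac1{\nu_i\eta_1+\eta_2}-\frac1{\mu_i\eta_1+\eta_2}\Bigr), \tag{12}$$
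again omitting terms with a zero denominator.

The Fourier transform of counting measure on $\Lambda_{g_i}$ is $|\det g_i|$ times counting measure on $\Lambda_i^*$. So (A) at $F$ is equivalent to the vanishing of
$$\Xi=\sum_{i\in I:\ \mu_i=\mu}\varepsilon_i\det(g_i)\,\mathbf 1_{\Lambda_i^*}.$$
Choose $N$ with $N\mathbb Z^3\subset\Lambda_i^*\subset N^{-1}\mathbb Z^3$ for all $i\in I$, and fix $\zeta\in N^{-1}\mathbb Z^3$. We show that $\Xi(\zeta)=0$ by applying (11) to $\theta=r+\langle\eta,v\rangle$ with $(r,\eta)\in\zeta+N\mathbb Z^3$.

**Rank 2.** Here $\theta$ determines $(r,\eta)$. A flag outside $I$ contributes only when $\theta$ lies in the proper subspace $V(v_i)\cap V(v)$ of $V(v)$. Similarly, $f_1$ contributes only on finitely many proper subspaces containing $\mathbb Q$. All these contributions vanish when $\eta$ avoids finitely many lines.

The flags at a given point share $g_i$ and $\nu_i$, and their signs sum to zero. So the $\nu_i$ terms in (12) cancel, leaving
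$$\sum_{i\in I}\frac{\varepsilon_i\det(g_i)\,\mathbf 1_{\Lambda_i^*}(\zeta)}{\mu_i\eta_1+\eta_2}=0$$
on a Zariski dense set of $\eta$. Uniqueness of partial fractions gives $\Xi(\zeta)=0$.

**Rank 1.** Now $\theta=r+\eta_1a$. If $\mu_i\ne\mu$, then $1,\mu,\mu_i$ are independent over $\mathbb Q$, by (2).

Let $\eta_1$ run through its progression, and choose $\eta_2$ in its progression to make $\delta=\mu\eta_1+\eta_2$ as small as possible in absolute value. Note that $\delta\ne0$ when $\eta_1\neq0$. For every $\kappa>0$, the values of $\eta_1$ with $|\delta|<\kappa$ have positive density. If $\mu_i\neq\mu$ and $0<c<\frac12$, then by Weyl's theorem those with $\|N\mu_i\eta_1\|<c$ have relative density $2c$ among them. Taking $c=1/(4|I|)$, we find a sequence along which
$$\eta_1\to\infty,\qquad\delta\to0,\qquad\|N\mu_i\eta_1\|\ge c\ \text{ whenever }\mu_i\ne\mu .$$

Multiply (11) by $\eta_1$. The right side stays bounded, by (7). Flags at points of rank 1 outside $Gv$ contribute nothing. A flag at a point of rank 2 contributes at most one term, whose $\xi$ is $\eta_1$ times a fixed vector, so its contribution is $O(1/\eta_1)$.

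For $i\in I$, the last coordinate in the sum (12) runs over a progression in $N^{-1}\mathbb Z$ of fixed difference, or over the empty set. A symmetric sum of the reciprocals of such a progression is bounded as long as its terms stay away from zero. The nonzero denominators involving $\nu_i$ stay away from zero because $\nu_i$ is rational. Those involving $\mu_i\ne\mu$ do so by construction. For $\mu_i=\mu$, the only small denominator is $\delta$, and it occurs exactly when $\zeta\in\Lambda_i^*$.

Therefore $\Xi(\zeta)/\delta=O(1)$, and so $\Xi(\zeta)=0$. ∎

**Proof of Theorem 1.** Proposition 5 gives $1\Rightarrow2$ for all polygons, and $2\Rightarrow3$ is clear. The generating function of a P-recursive sequence satisfies a linear differential equation with polynomial coefficients. It therefore has finitely many singularities, which gives $3\Rightarrow4$.

Assume 4. By the Pólya–Carlson theorem [C], an integer power series with radius of convergence 1 either has the unit circle as natural boundary or is a polynomial divided by some $(1-z^m)^n$. So $L_P$ is eventually a quasi-polynomial.

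Each $L_e$ in (3) is a quasi-polynomial plus an elementary function. By Proposition 8, (A) holds at all rigid flags with algebraic point. These include the flags of all wild edges, so (5) gives
$$\sum_{[v,v']\text{ wild}}\Phi(v,v')\equiv0 .$$

Replace each wild edge $[v,v']$ of $\partial P$ by $\pi_{v'}-\pi_v$. The resulting cycle $Z'$ has no wild segment, and $\mathcal N(Z')\equiv\mathcal N(\partial P)$. By Proposition 8, it satisfies (A) at every rigid flag. All segments added or removed have algebraic endpoints, so $Z'$ and $P$ have the same flags at non-algebraic points.

Thus $P$ satisfies (A), and Proposition 5 gives (B) and (C). ∎

## 6. Proof of Theorem 2

All vertices other than $v,v'$ are rational. Let $u,u'$ be the rational vertices adjacent to $v,v'$; they coincide for a triangle. Write $v=u+sw$ and $v'=u'+s'w'$, with $w,w'$ primitive integer vectors and $s,s'>0$. Both $w$ and $w'$ point out of the half-plane bounded by $\ell$ that contains $P$.

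Suppose one of statements 2–4 holds. As above, $L_P$ is then eventually a quasi-polynomial, necessarily with rational coefficients. By (3), (8) and (9), for $t$ divisible by a suitable integer,
$$L_P(t)=\operatorname{area}(P)\,t^2+\tfrac12\lambda t+o(t),$$
where $\lambda$ is the total lattice length of the edges on rational lines. Hence $s+s'$ and the area are rational.

After eliminating $s'$, the area is a rational polynomial in $s$ with quadratic coefficient $\pm\frac12\det(w,w')$. If this coefficient is nonzero, then $v$ and $v'$ are algebraic. Otherwise $w=w'$, so the midpoint of $[v,v']$ is rational and $\ell$ is not wild. In both cases Theorem 1 applies, and (A) holds.

The only possible rigid flags are $(v,\ell)$ and $(v',\ell)$, and at least one of them is rigid. So (A) says exactly that some $g\in\Gamma$ maps the first to the second.

Now suppose such a $g$ exists, with linear part $A$. It maps the rational line through $v$ to the one through $v'$, so $Aw=\pm w'$. With the same sign, $L_{[u,v]}=L_{[gu,v']}\equiv\pm L_{[u',v']}$. By (3) and (5),
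$$L_P\equiv\tfrac12\bigl(L_{[u,v]}+L_{[u',v']}\bigr).$$
Since $s'$ is irrational, $L_{[u',v']}$ is not eventually a quasi-polynomial. Thus $L_P\equiv0$ if $Aw=-w'$, and $L_P$ is not eventually a quasi-polynomial if $Aw=w'$. The first case means that $g$ exchanges the two sides of $\ell$. As $\det A=1$, this is equivalent to $\operatorname{tr}A<0$.

In that case the fixed point $p$ of $g$ is rational and lies between $v$ and $v'$. Let $P_0$ be the convex hull of $p$ and the rational vertices. The triangles $g(uvp)$ and $u'v'p$ glue to the rational triangle $P_1$ with vertices $gu,u',p$. Hence
$$L_P=L_{P_0}+L_{P_1}-L_{[u,p]}-L_{[u',p]}+L_{\{p\}},$$
and the period divides $D$.

For the explicit triangle, the conditions $Aw=-w'$ and $\det A=1$ force $Aw'=w-\tau w'$ for some $\tau$. The direction $sw-s'w'$ is preserved exactly when $\tau=s/s'+s'/s$. This gives the stated matrix, and the translation part of $g$ is $v'-Av=(I-A)o+(s+s')w'$. ∎

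## 7. Proof of Theorem 3

Fix $j\in\{2,3\}$ and put $R(x,y)=((2-j)x-y,\ x)$. For the Euclidean structure $x^2+(j-2)xy+y^2$, this is a rotation, of order 4 if $j=2$ and of order 3 if $j=3$. For a line $\ell\not\ni0$, let $P(\ell)$ be the square or triangle bounded by the lines $R^i\ell$.

A *shear* is a map $x\mapsto x+d\det(w,x-o)\,w$, where $o,w\in\mathbb Z^2$, $w\ne0$ and $d\in\mathbb Z\setminus\{0\}$. It lies in $\Gamma$ and fixes its *axis* $o+\mathbb Rw$ pointwise. Conjugates of shears in $\Gamma$ are shears.

Call $\ell\not\ni0$ *good* if there are shears $g_1,g_2,g_3$ such that, with $\gamma=g_2g_3$,
$$R=g_1g_2g_3,\qquad|\operatorname{tr}\gamma|>2,\qquad\gamma\ell=\ell .$$
Let $\rho_i$ be the axis of $g_i$. A good line has irrational slope. It contains the unique fixed point $p=\rho_2\cap\rho_3$ of $\gamma$, which is its only rational point.

The point $v=\ell\cap\rho_1$ also lies on $g_1\ell=R\ell$. So the edge of $P(\ell)$ on $\ell$ is $[R^{-1}v,v]$. Its endpoints cannot both be rational, so $v$ is irrational. The maps $R^{-1}$ and $\gamma^{-1}$ agree on $\rho_1$, and in particular at $v$.

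In this section, define $\omega_Z(x)$ at every point as the average winding number on a small circle about $x$. Then $\mathcal N$ is exactly additive.

**Lemma 9.** *If $\ell$ is good, then $P(\ell)$ has area $a\in\frac12\mathbb Z$, and there are constants $c,c'$ such that*
$$\mathcal N(\partial P(\ell))(t)=at^2+c+c'\,\mathbf 1_{tp\in\mathbb Z^2}.$$

*Proof.* Choose lattice points $o_i\in\rho_i$ and put $C=[p,v]+[v,o_1]$. Then
$$C-\gamma^{-1}C=[R^{-1}v,v]+[v,o_1]-R^{-1}[v,o_1].$$
Summing over the powers of $R$ gives $\partial P(\ell)=\sum_iR^i(C-\gamma^{-1}C)$. Define the cycles
$$Z=C+[o_1,o_2]+[o_2,p],\qquad Z'=g_2^{-1}C+[g_2^{-1}o_1,o_3]+[o_3,p].$$
Since $g_2$ fixes $[o_2,p]$ and $g_3$ fixes $[o_3,p]$,
$$\partial P(\ell)=Y+\sum_iR^i\bigl(Z-g_2^{-1}Z+Z'-g_3^{-1}Z'\bigr),$$
where $Y$ is a cycle with lattice endpoints. Hence $a=\operatorname{area}(Y)\in\frac12\mathbb Z$. Pick's theorem in its solid-angle form [BR] gives $\mathcal N(Y)=at^2$.

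For $g\in\Gamma$, we have $\omega_{gZ}(gx)=\omega_Z(x)$ unless $x$ is an endpoint of a segment of $Z$. So $\mathcal N(gZ)-\mathcal N(Z)$ is a linear combination of the functions $\mathbf 1_{tx\in\mathbb Z^2}$ over these endpoints. The same holds for $Z'$. Each endpoint is a lattice point, an irrational point, or $p$. ∎

**Lemma 10.** *Every good line is a limit of other good lines.*

*Proof.* Put $s_k=\gamma^kg_2\gamma^{-k}$. Then
$$R=s_k\cdot(s_k^{-1}g_1s_k)\cdot(\gamma^kg_3\gamma^{-k})$$
is another factorization into shears. The product of its last two factors is $\gamma_k=s_k^{-1}R$. Let $k\to+\infty$ or $k\to-\infty$, whichever makes $\gamma^k$ expand $\ell$. The axis $\gamma^k\rho_2$ of $s_k$ passes through $p$ and tends to $\ell$.

Take an oriented orthonormal frame whose first vector lies along this axis. The linear part of $s_k^{-1}$ is $\left(\begin{smallmatrix}1&\sigma_k\\0&1\end{smallmatrix}\right)$. Here $|\sigma_k|\to\infty$, because the vector $w$ defining $s_k$ grows without bound. If $\varphi$ is the angle of $R$, the linear part of $\gamma_k$ divided by $\sigma_k$ tends to
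$$\begin{pmatrix}\sin\varphi&\cos\varphi\\0&0\end{pmatrix}.$$
So $|\operatorname{tr}\gamma_k|\to\infty$, and the direction of the expanding invariant line $\ell_k$ of $\gamma_k$ tends to that of $\ell$.

As before, the point $v_k=\ell_k\cap\gamma^k\rho_2$ lies on $R\ell_k$. It therefore lies on the line $(n_k-Rn_k)^\perp$ through the origin, where $n_k$ is a unit normal to $\ell_k$. These lines converge to the line through $0$ and $v$, which is transverse to $\ell$. Since $\gamma^k\rho_2\to\ell$, it follows that $v_k\to v$. Hence $\ell_k\to\ell$, and $\ell_k$ is good for large $|k|$.

If $\ell_k=\ell$, then $v=v_k=\ell\cap\gamma^k\rho_2=p$. This is impossible because $v$ is irrational. ∎

**A first good line.** Take
$$g_1(x,y)=(x-2j(y-1),\,y),\quad g_2(x,y)=(x+j(y-2),\,y),\quad g_3(x,y)=(2x-y,\,x).$$
Then $g_1g_2g_3=R$, $\operatorname{tr}\gamma=j+2$ and $p=(2,2)$. Let $\ell_0$ be the contracting invariant line of $\gamma$. Direct computation gives the following.

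| $j$ | vertex $v$ | area $a$ | lattice points of $P(\ell_0)$ |
|---|---|---|---|
| 2 | $(\sqrt3,\ 1)$ | 8 | the 9 points of $[-1,1]^2$ |
| 3 | $\bigl(\tfrac{\sqrt{21}-1}2,\ 1\bigr)$ | 9 | the 10 points of the triangle $(1,1),(-2,1),(1,-2)$ |

In both cases $p\notin P(\ell_0)$, so the boundary has no rational point. Lemma 9 then gives $L_{P(\ell_0)}(t)=at^2+1$. For $j=3$, this is already an explicit triangle answering Le's question.

**Passing to the limit.** Choose a small open neighborhood $U$ of $\ell_0$ with compact closure. We may assume that for all $\ell\in\overline U$, the polygon $P(\ell)$ contains $a+1$ lattice points and has area within $\frac14$ of $a$. Let $X$ be the closure of the set of good lines in $U$. By Lemma 10, $X$ is a nonempty perfect set, so it has the cardinality of the continuum.

By Lemma 9 and continuity, $P(\ell)$ has area exactly $a$ for every $\ell\in X$. So all lines in $X$ are tangent to one circle. At most two tangents have a given slope or pass through a given point. Hence all but countably many lines in $X$ are wild.

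Let $\ell\in X$ be wild. Write it as a limit of good lines $\ell_k\in U$, with associated points $p_k$ and $v_k$. We have
$$v_k-p_k=\kappa_k(R^{-1}v_k-p_k),$$
where $\kappa_k$ is an eigenvalue of a hyperbolic element of $SL_2(\mathbb Z)$. Thus $|\kappa_k-1|>\frac12$, and the $p_k$ are bounded. Their denominators tend to infinity, since otherwise $\ell$ would contain a rational point.

Fix $t$. For large $k$, neither $p_k$ nor $tp_k$ is a lattice point, so the boundaries of $P(\ell_k)$ and $tP(\ell_k)$ contain no lattice point. Lemma 9 and the value at $t=1$ give $L_{P(\ell_k)}(t)=at^2+1$. The boundary of $tP(\ell)$ also contains no lattice point, so
$$L_{P(\ell)}(t)=\lim_kL_{P(\ell_k)}(t)=at^2+1 .$$

Finally, the positive flags of $P(\ell)$ are the $R^i(v,\ell)$, and the negative flags are the $R^i(R^{-1}v,\ell)$. They lie in different $G$-orbits, because a wild line has trivial stabilizer. The sum in (A) at $(v,\ell)$ is therefore a positive multiple of $\mathbf 1_{\mathbb Z^3}$, and (A) fails. ∎

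By Theorem 1, every vertex of these polygons has a transcendental coordinate.
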